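\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{times}
\usepackage[comma,numbers,sort&compress]{natbib}

\theoremstyle{definition} \newtheorem{lemma}{Lemma}
\theoremstyle{definition} \newtheorem{theorem}{Theorem}

\newcommand{\ask}{\mathit{ask}}
\newcommand{\bid}{\mathit{bid}}

\title{Pareto-Stable Mechanisms with Two-Sided Incentive Guarantees for Matching with Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We consider stable marriage and college admissions when both sides of the market may have indifferences and both sides may misreport. Pareto-stable mechanisms that are strategyproof for one side are known, but they come with no guarantee for the other side. We give polynomial-time Pareto-stable mechanisms with guarantees for both sides. For stable marriage, we determine the whole trade-off: a randomized Pareto-stable mechanism can ensure that the truth earns every man an $\alpha$ fraction, and every woman a $\beta$ fraction, of the utility of any other report if and only if $\alpha+\beta\le1$. For college admissions, our mechanism is deterministic, allows arbitrary responsive preferences, and is group strategyproof for the students. When the eligible pairs form a sparse random graph, the expected number of colleges that can gain by misreporting is bounded by a constant, whatever the preferences and the size of the market; this order of magnitude is optimal. Both results come from a reduction to strict preferences that treats the two sides symmetrically and that also applies to many-to-many matching.
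\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

In the stable marriage model with strict preferences, the man-proposing deferred acceptance (DA) algorithm of Gale and Shapley~\cite{GS62} is strategyproof for the men~\cite{DF81,Rot82}. No stable mechanism is strategyproof for both sides~\cite{Rot82}, but what the women can gain is well understood. A woman can obtain her partner in the woman-proposing algorithm by truncating her list~\cite{GS85b}, and Demange, Gale, and Sotomayor~\cite{DGS87} show that no report gets her anyone better. Moreover, Immorlica and Mahdian~\cite{IM05} show that few women can gain at all when the men have short random lists, and Kojima and Pathak~\cite{KP09} extend this conclusion to college admissions. The present paper establishes guarantees of both kinds for markets with indifferences, without giving up efficiency.

With indifferences, a matching is \emph{weakly stable} if it is individually rational and no two agents strictly prefer each other to their assignments. Such a matching may be Pareto-dominated, so Sotomayor~\cite{Sot11} advocates \emph{Pareto-stability}, the conjunction of weak stability and Pareto-optimality. Erdil and Ergin~\cite{EE17} compute Pareto-stable matchings in polynomial time. Domani\c{c}, Lam, and Plaxton~\cite{DLP17a} give the first Pareto-stable mechanisms that are strategyproof for one side. They treat stable marriage with incomplete and weak preferences (SMIW), and college admissions with weak preferences (CAW) where the preferences of the colleges over groups are minimally responsive or additive. The same authors later prove group strategyproofness~\cite{DLP17b}. Igarashi et al.~\cite{IKK25} add fairness among the colleges, and Kawase and Sato~\cite{KS26} extend Pareto-stability and group strategyproofness to colleges with gross substitutes valuations.

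The incentive guarantees in these papers concern only the men or the students. To our knowledge, no Pareto-stable mechanism for SMIW or CAW has been shown to offer a guarantee for both sides. The theory for strict preferences does not apply directly, since breaking the ties destroys Pareto-optimality. Indifferences also create new ways to manipulate: the mechanism of~\cite{DLP17a} converts the report of a woman into weights, which she may be able to inflate (see Appendix~\ref{app:weights}).

For SMIW, we present two Pareto-stable mechanisms that are related in the same way as the two versions of the DA algorithm. One is group strategyproof for the men, and the other for the women. Under either of them, the best partner that an agent can obtain by misreporting is exactly as good as the partner that the agent's own side's mechanism provides under truthful reports. Say that a randomized mechanism is \emph{$(\alpha,\beta)$-strategyproof} if the truth earns each man at least $\alpha$ times, and each woman at least $\beta$ times, the expected utility of any other report. The result of~\cite{DLP17a} provides the points $(1,0)$ and $(0,1)$. We prove that a Pareto-stable $(\alpha,\beta)$-strategyproof mechanism exists if and only if $\alpha+\beta\le1$. In particular, one can ensure that no agent more than doubles their expected utility by lying, and the factor $2$ is optimal.

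For CAW, our student-proposing mechanism is group strategyproof for the students and is Pareto-stable for all responsive preferences of the colleges. We determine exactly how far a college can improve its worst seat by misreporting. For the other seats, no weakly stable mechanism offers a worst-case guarantee (Section~\ref{sec:lower}), so we turn to large markets. Suppose that there are $N$ students and that each student-college pair is eligible independently with probability at most $k/N$. The preferences and capacities are arbitrary. We prove that the expected number of colleges that can gain by misreporting is at most $k(1-k/N)^{-N}$, which is about $ke^k$. For fixed $k$, no weakly stable mechanism that is strategyproof for the students makes this expectation tend to zero.

Our construction applies to many-to-many markets, for which Chen and Ghosh~\cite{CG10}, Chen~\cite{Che12}, and Kamiyama~\cite{Kam14} compute Pareto-stable matchings. Strategyproofness is impossible for agents with several seats~\cite{Rot85}, even under the max-min criterion of Ba\"{\i}ou and Balinski~\cite{BB00}, as shown by Hatfield, Kojima, and Narita~\cite{HKN14}. We show that no coalition on the proposing side can improve the worst seat of each of its members, where a vacancy counts as a seat. For the proposing agents of unit capacity, this is group strategyproofness.

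Our method is to replace each pair by many contracts that differ in a fictitious wage, and to run the DA algorithm. Wages only break ties, and each agent has a limit on what it can pay. Several ingredients are known. Deferred acceptance over a grid of wages is due to Crawford and Knoer~\cite{CK81}, and Yokoi~\cite{Yok21} handles ties with parallel copies of edges. Auxiliary transfers are used to prove Pareto-stability in~\cite{DLP17b,KS26}, and Kawase and Sato also resolve indifferences according to a fixed order of the agents. The auxiliary markets of~\cite{DLP17b,KS26} give different roles to the two sides. Ours is symmetric, so a single market serves both mechanisms, and this is what allows us to compare them. Our blocking lemma adapts the one in Gale and Sotomayor~\cite{GS85a}, and the use of colleges that have no other applicant comes from~\cite{IM05,KP09}.

Section~\ref{sec:wages} develops the market with wages. Section~\ref{sec:many} defines the two mechanisms and proves their properties for many-to-many matching (Theorem~\ref{thm:many}). Section~\ref{sec:smiw} derives the trade-off for SMIW (Theorem~\ref{thm:smiw}). Section~\ref{sec:caw} proves our result for CAW (Theorem~\ref{thm:caw}) and discusses its limits.

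\section{Markets with Wages}
\label{sec:wages}

In this section, we add wages to a market with indifferences. Section~\ref{sec:da} describes the DA algorithm for the resulting market. Sections~\ref{sec:blocking} and~\ref{sec:packing} provide the tools for our incentive results, and Section~\ref{sec:bids} provides the tool for Pareto-optimality.

A \emph{market} consists of a bipartite multigraph on a set $P$ of students and a set $Q$ of colleges, with a positive integer capacity $c_a$ and a report $r_a$ for each agent $a$. The edges of the multigraph are \emph{ordinary}. We give each agent $a$ a further $c_a$ \emph{vacancy edges}, whose only endpoint is $a$. A \emph{matching} is a set $\mu$ of edges such that, for each agent $a$, the set $\mu(a)$ of edges of $\mu$ at $a$ has exactly $c_a$ elements. We call these the \emph{seats} of $a$. Every matching in the usual sense can be completed with vacancy edges.

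The \emph{report} $r_a$ assigns a \emph{tier} $r_a(e)$ in $\{1,\dots,D\}$ to each edge $e$ at $a$, where smaller tiers are better. The vacancy edges of $a$ share a tier $r_a(\varnothing)<D$. Tiers need not be consecutive. We take $D$ to exceed the maximum number of ordinary edges at an agent by at least two, so that every weak order can be reported.

Independently of the reports, we fix $D$, an upper bound $n$ on the total capacity, a linear order on the edges, and distinct indices $i_a$ in $\{1,\dots,n\}$ for the agents. We define
\[
\Delta=2n+1,\qquad B_a=i_a(D+1)\Delta,\qquad L_a(e)=(i_a+1)(D+1)-r_a(e).
\]
The \emph{limit} of $a$ on $e$ is $\Delta L_a(e)$. It is larger for better tiers, and it lies in $[B_a+\Delta,B_a+D\Delta]$. The \emph{band} of $a$ is the open interval $(B_a,B_a+(D+1)\Delta)$. The bands are disjoint and are ordered by index.

If an edge carries the integer \emph{wage} $w$, then its college pays $w$ and its student pays $-w$. A \emph{contract} is a pair $(e,w)$ such that no endpoint of $e$ pays more than its limit on $e$, and such that $w=0$ if $e$ is a vacancy edge. Each agent ranks the pairs $(e,w)$ at it strictly: first by better tier, then by smaller payment, and then by the fixed order on the edges.

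An \emph{outcome} $X$ is a matching together with one contract on each of its edges. We write $x_a$ for the worst contract of $a$ in $X$, and likewise $y_a$ for an outcome $Y$. A contract \emph{blocks} $X$ if its edge is not in the matching and each of its endpoints $a$ prefers it to $x_a$. An outcome is \emph{stable} if no contract blocks it. All of these definitions are unchanged if we exchange $P$ with $Q$ and negate the wages.

\subsection{Deferred Acceptance}
\label{sec:da}

Algorithm~\ref{alg:da} is the student-proposing DA algorithm. A student with a free seat always has a vacancy contract available, and no contract is proposed twice. Hence the algorithm terminates with an outcome. Each edge has $O(n^2D)$ contracts, so the running time is polynomial in $n$, $D$, and the number of edges.

\begin{algorithm}[htb]
\caption{}
\label{alg:da}
\begin{algorithmic}[1]
\State Each college holds its vacancy contracts, and each student holds nothing.
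\While{some student $p$ holds fewer than $c_p$ contracts}
\State Student $p$ proposes his best unrejected contract among the edges on which he holds no contract. The endpoints of this contract now hold it.
\State If the contract has a college $q$, then $q$ rejects the worst of its $c_q+1$ contracts. The endpoints of the rejected contract cease to hold it.
\EndWhile
\State \Return the contracts that are held
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:da}
Let $X$ be the output of Algorithm~\ref{alg:da}, and let $\mu$ be its matching. Then $X$ is stable, and the following claims hold.
\begin{enumerate}
\item A contract rejected by a college $q$ is worse for $q$ than every contract that $q$ holds at the end of that iteration or of any later one.
\item Let $e$ be an edge in $\mu$ with a student $p$, and let $x$ be its contract in $X$. Every contract on $e$ that $p$ prefers to $x$ is rejected, and all rejections on $e$ precede the proposal of $x$.
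\item Let $e$ be an edge outside $\mu$ with a student $p$. A contract on $e$ is rejected if and only if $p$ prefers it to $x_p$, and all rejections on $e$ precede the proposal of $x_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because the worst contract retained by a college never gets worse. The second holds because $p$ proposes the contracts on $e$ in order of preference, and $x$ is never rejected.

Whenever $p$ proposes, he holds no contract on some edge of $\mu(p)$, and the contract of $X$ on that edge is available. So he never proposes a contract worse than $x_p$. When he proposes $x_p$, his other $c_p-1$ contracts in $X$ are better and unrejected, so he holds contracts on their edges, and therefore on no other edge. Thus every contract that he prefers to $x_p$ on an edge outside $\mu$ has already been rejected. This proves the third claim.

A contract that blocks $X$ has been rejected, either by the third claim or because it is a vacancy contract that its college no longer holds. This contradicts the first claim.
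\end{proof}

\subsection{A Blocking Lemma}
\label{sec:blocking}

The next lemma extends the blocking lemma in~\cite{GS85a} to capacities and wages.

\begin{lemma}
\label{lem:blocking}
Let $X$ be the output of Algorithm~\ref{alg:da} and let $Y$ be any outcome. Let $P'$ be the set of students $p$ who prefer $y_p$ to $x_p$, and let $Q'$ be the set of colleges $q$ that prefer $x_q$ to $y_q$. If $P'\cup Q'$ is nonempty, then $Y$ is blocked by a contract that has a college in $Q'$ and has no student in $P'$.
\end{lemma}

\begin{proof}
Assume that there is no such contract. Let $\mu$ and $\nu$ be the matchings of $X$ and $Y$. By Lemma~\ref{lem:da}(1), any college that rejects a contract of $Y$ belongs to $Q'$.

If an edge of $\nu\setminus\mu$ has a student in $P'$, then its contract in $Y$ is rejected by Lemma~\ref{lem:da}(3), so it has a college in $Q'$. If an edge of $\mu\setminus\nu$ has a college in $Q'$, then it has a student in $P'$, since otherwise its contract in $X$ blocks $Y$, contrary to our assumption. Every agent has equally many edges in $\nu\setminus\mu$ and in $\mu\setminus\nu$. Hence
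\[
\sum_{p\in P'}|\nu(p)\setminus\mu|\le\sum_{q\in Q'}|\nu(q)\setminus\mu|
=\sum_{q\in Q'}|\mu(q)\setminus\nu|\le\sum_{p\in P'}|\mu(p)\setminus\nu|
=\sum_{p\in P'}|\nu(p)\setminus\mu|.
\]
Both inequalities are tight, which gives the following property.
\begin{itemize}
\item[$(*)$] An edge in exactly one of $\mu$ and $\nu$ has a student in $P'$ if and only if it has a college in $Q'$.
\end{itemize}

For each $p$ in $P'$, the contract $x_p$ has a college in $Q'$. If its edge is not in $\nu$, this follows from $(*)$. Otherwise $p$ prefers the contract of $Y$ on the same edge, which is rejected by Lemma~\ref{lem:da}(2). In particular, $Q'$ is nonempty.

For each $q$ in $Q'$, the contract $y_q$ is rejected, and its edge is in $\mu$ or has a student in $P'$. If the edge is not in $\mu$, this follows from $(*)$ and Lemma~\ref{lem:da}(3). Otherwise $q$ prefers the contract of $X$ on the same edge, so $y_q$ has the higher wage and is rejected by Lemma~\ref{lem:da}(2).

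Call an iteration a \emph{displacement} if a college in $Q'$ rejects a contract other than the one just proposed. Whenever a contract of $X$ is proposed to a college in $Q'$, there is a displacement. Suppose that a college in $Q'$ rejects a contract on an edge $e$. If $e$ is in $\mu$, then the contract of $X$ on $e$ is proposed later. If $e$ is not in $\mu$ and has a student $p$ in $P'$, then $x_p$ is proposed later. In either case, there is a later displacement. In particular, the rejection of $y_q$ is followed by a later displacement for every $q$ in $Q'$.

Consider the last displacement, in which a college $q$ rejects a contract $z$ on an edge $e$. By the preceding paragraph, $e$ is not in $\mu$ and has no student in $P'$. By $(*)$, it is not in $\nu$. Since $y_q$ was rejected earlier and $q$ held $z$ at the end of the previous iteration, $q$ prefers $z$ to $y_q$. If $e$ has a student $p$, then he prefers $z$ to $x_p$ by Lemma~\ref{lem:da}(3), and hence to $y_p$. Thus $z$ blocks $Y$, a contradiction.
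\end{proof}

\begin{lemma}
\label{lem:optimal}
Let $X$ be the output of Algorithm~\ref{alg:da} and let $Y$ be a stable outcome. Then no student $p$ prefers $y_p$ to $x_p$, and $X$ and $Y$ use the same vacancy edges.
\end{lemma}

\begin{proof}
The sets $P'$ and $Q'$ of Lemma~\ref{lem:blocking} are empty. A vacancy contract belongs to a stable outcome exactly when it is at least as good as the worst contract of its endpoint. So every student vacancy in $X$ is in $Y$, and every college vacancy in $Y$ is in $X$. The first inclusion shows that $X$ has at least as many ordinary edges as $Y$, and the second shows the reverse. Hence both inclusions are equalities.
\end{proof}

\subsection{Packing the Wages}
\label{sec:packing}

A misreport changes the limits of an agent, and hence the set of contracts. We now show how to undo this effect, using the fact that the limits stay within the agent's band.

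Let $C$ be a set of agents. Consider a matching with an integer wage on each edge, where vacancy edges have wage $0$. We call it \emph{stable outside $C$} if no agent outside $C$ pays more than its limit, and every contract that blocks it has an endpoint in $C$. This property does not depend on the reports of the agents in $C$.

Let $J$ be a finite interval of integers, one of whose ends, $g$, is not used as a wage. To \emph{pack $J$ away from $g$} is to replace the distinct wage values in $J$, preserving their order, by consecutive integers at the other end of $J$.

\begin{lemma}
\label{lem:pack}
Suppose that $J$ contains neither $0$ nor any integer whose absolute value is a limit of an agent outside $C$. Then packing $J$ away from $g$ preserves stability outside $C$.
\end{lemma}

\begin{proof}
Packing preserves the order of the wages and their comparisons with all integers outside $J$. So the agents outside $C$ still respect their limits, and their worst contracts stay on the same edges. Suppose that a contract $(e,w)$ with no endpoint in $C$ blocks the result. Let $w'=w$ if $w$ is not in $J$; let $w'$ be the original value if $w$ is a packed wage; and let $w'=g$ otherwise. Then $w'$ compares with each old wage as $w$ compares with the corresponding new wage. Also, $w'$ and $w$ compare in the same way with every integer outside $J$. Hence $(e,w')$ is a contract that blocked before the packing, a contradiction.
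\end{proof}

\begin{lemma}
\label{lem:convert}
Let $r$ and $r'$ be profiles of reports that agree outside $C$, and let $\nu$ be the matching of a stable outcome for $r'$. Then $\nu$ is the matching of an outcome for $r$ that is stable outside $C$.
\end{lemma}

\begin{proof}
We treat the members of $C$ one at a time. Let $a$ be a college in $C$. At most $n$ wages are in use, so some integer $g$ with $B_a+D\Delta<g<B_a+(D+1)\Delta$ is unused. We pack $\{B_a+1,\dots,g\}$ away from $g$. Every payment of $a$ was less than $g$, and is now at most $B_a+n$, which is below its limits under any report. For a student in $C$, we do the same with the signs reversed. The packings involve disjoint intervals, and Lemma~\ref{lem:pack} applies to each.
\end{proof}

\subsection{Asks and Bids}
\label{sec:bids}

We next round the wages of a stable outcome to obtain exact supporting prices. Fix a stable outcome $X$ with matching $\mu$. Let $t_a$ be the tier of $x_a$ for agent $a$, and let $w_a$ be its wage.

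For each integer $j$, there are $2n+1$ pairs $\{g,g+1\}$ with $j\Delta\le g<(j+1)\Delta$, so one of them contains no $w_a$. Let $\rho$ take the value $j$ on $\{j\Delta,\dots,g\}$ and the value $j+1$ on $\{g+1,\dots,(j+1)\Delta\}$. This defines a nondecreasing function $\rho$ on the integers such that $\rho(j\Delta)=j$ for all $j$, and $\rho(w_a\pm1)=\rho(w_a)$ for all $a$. For an edge $e$ with student $p$ and college $q$, we define
\[
\ask(e)=\begin{cases}-L_p(e)&\text{if }r_p(e)<t_p\\ \rho(w_p)&\text{if }r_p(e)=t_p\\ +\infty&\text{if }r_p(e)>t_p\end{cases}
\qquad
\bid(e)=\begin{cases}L_q(e)&\text{if }r_q(e)<t_q\\ \rho(w_q)&\text{if }r_q(e)=t_q\\ -\infty&\text{if }r_q(e)>t_q.\end{cases}
\]
The same definitions apply to a vacancy edge, with the value $0$ for the missing endpoint. Observe that $\bid(e)\le L_q(e)$, and that edges in the same tier of a college have the same bid.

\begin{lemma}
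\label{lem:bids}
We have $\ask(e)\le\bid(e)$ for every edge $e$ in $\mu$, and $\ask(e)\ge\bid(e)$ for every other edge.
\end{lemma}

\begin{proof}
A contract $(e,w)$ of $X$ respects the limits, and is at least as good as $x_a$ for each endpoint $a$. Hence $\ask(e)\le\rho(w)\le\bid(e)$.

Now let $e$ be outside $\mu$, and suppose that $\ask(e)<\bid(e)$. Then both values are finite. Let $h$ be $\Delta L_q(e)$ if $r_q(e)<t_q$, and $w_q-1$ if $r_q(e)=t_q$. Let $\ell$ be $-\Delta L_p(e)$ if $r_p(e)<t_p$, and $w_p+1$ if $r_p(e)=t_p$. For a missing endpoint we use $0$. Then $\rho(\ell)=\ask(e)<\bid(e)=\rho(h)$, so $\ell<h$. Choose an integer $w$ with $\ell\le w\le h$, taking $w=0$ for a vacancy edge. Then $(e,w)$ is a contract that blocks $X$, a contradiction.
\end{proof}

\section{Many-to-Many Matching with Indifferences}
\label{sec:many}

We now return to the market without wages, in which agents compare edges by tier alone. The \emph{worst seat} of $a$ in a matching $\mu$ is an edge of $\mu(a)$ in the worst tier. A matching is \emph{weakly stable} if no edge outside it is in a strictly better tier than the worst seat at each of its endpoints. For vacancy edges this condition is individual rationality, and for ordinary edges it excludes blocking pairs.

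A \emph{group} of agent $a$ is a set of $c_a$ edges at $a$. Two groups are \emph{equivalent} if they have equally many edges in each tier. A group $S$ \emph{dominates} a group $S'$ if, for every $t$, it has at least as many edges in tiers $1$ through $t$. Each agent has a reflexive and transitive preference relation over its groups. We assume throughout that this relation is \emph{responsive}: replacing an edge $f$ by an edge $e$ yields a weakly preferred group if and only if $r_a(e)\le r_a(f)$. If $S$ dominates $S'$, we can pair off $S\setminus S'$ and $S'\setminus S$ in order of tier and exchange one pair at a time. Thus $S$ is weakly preferred to $S'$, and strictly so unless the two are equivalent. Domination is itself responsive, so it is the \emph{minimally responsive} relation used in~\cite{DLP17a}.

A matching is \emph{Pareto-optimal} if no matching is weakly preferred to it by all agents and strictly preferred by some agent. It is \emph{Pareto-stable} if it is also weakly stable.

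When both sides have several seats, Pareto-stable matchings need not exist. For example, take a $4$-cycle of agents of capacity $2$ with additive utilities, where each agent values its clockwise edge at $2$ and its other edge at $-1$. Individual rationality excludes every ordinary edge, yet all agents prefer the whole cycle. We therefore place a condition on one side. We call an agent \emph{cautious} if, whenever it weakly prefers $S'$ to $S$ and the worst tier in $S$ is $t$, the group $S'$ has no edge in a tier worse than $t$ and has no more edges in tier $t$ than $S$. Every agent of unit capacity is cautious, as is every agent with minimally responsive preferences. Thus the condition is no restriction in SMIW or CAW.

\subsection{Algorithm}

The mechanism $M_P$ runs Algorithm~\ref{alg:da} on the reports and discards the wages. The mechanism $M_Q$ does the same with the roles of the two sides exchanged, using the same indices and the same order on the edges. Neither mechanism needs to know the preferences over groups. We write $\mu_P$ and $\mu_Q$ for their outputs under truthful reports.

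Lemmas~\ref{lem:equivalent} and~\ref{lem:pareto} establish Pareto-stability. Lemma~\ref{lem:coalition} bounds what misreporting can achieve, and Lemma~\ref{lem:truncate} shows that the bound is attained.

\begin{lemma}
\label{lem:equivalent}
Let $\mu$ be the matching of a stable outcome, and let $\nu$ be a matching that every college weakly prefers to $\mu$. Suppose that, for each student $p$, the group $\nu(p)$ has no edge in a tier worse than $t_p$ and has no more edges in tier $t_p$ than $\mu(p)$. Then $\nu(q)$ is equivalent to $\mu(q)$ for every college $q$.
\end{lemma}

\begin{proof}
Otherwise, let $q$ be the college of largest index whose two groups are not equivalent. Fix a tier $t<t_q$, and let $\theta=(i_q+1)(D+1)-t$, which is positive. Call an edge \emph{expensive} if its ask is at least $\theta$.

An edge of $\mu(p)\cup\nu(p)$ is expensive exactly when it is in tier $t_p$ and $\rho(w_p)\ge\theta$. So $\nu$ has no more expensive edges than $\mu$. By Lemma~\ref{lem:bids}, every expensive edge of $\mu$ has a positive bid, and thus has a college.

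We claim that each college $q'\ne q$ has at least as many expensive edges in $\nu$ as in $\mu$. If $q'$ has a smaller index than $q$, then its bids are less than $\theta$, so it has no expensive edge in $\mu$. If $q'$ has a larger index, then its groups are equivalent. We can then pair each edge $e$ of $\nu(q')\setminus\mu$ with an edge $f$ of $\mu(q')\setminus\nu$ in the same tier, and Lemma~\ref{lem:bids} gives
\[
\ask(e)\ge\bid(e)=\bid(f)\ge\ask(f).
\]
This proves the claim. It follows that $\nu(q)\setminus\mu$ has no more expensive edges than $\mu(q)\setminus\nu$.

Every edge $e$ of $\nu(q)\setminus\mu$ with $r_q(e)\le t$ is expensive, since $\ask(e)\ge\bid(e)=L_q(e)\ge\theta$. Every expensive edge $f$ of $\mu(q)\setminus\nu$ has $r_q(f)\le t$, since $L_q(f)\ge\bid(f)\ge\ask(f)\ge\theta$. Hence $\mu(q)$ has at least as many edges in tiers $1$ through $t$ as $\nu(q)$. The same is trivially true for $t\ge t_q$. So $\mu(q)$ dominates $\nu(q)$ and is not equivalent to it, which contradicts the assumption that $q$ weakly prefers $\nu$.
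\end{proof}

\begin{lemma}
\label{lem:pareto}
The matching $\mu$ of any stable outcome is weakly stable. If all agents on one side are cautious, then it is Pareto-stable.
\end{lemma}

\begin{proof}
If an edge $e$ violates weak stability, then $(e,0)$ blocks the outcome. For the second claim, we may assume by symmetry that the students are cautious. Let $\nu$ be weakly preferred to $\mu$ by all agents. By Lemma~\ref{lem:equivalent}, each college has equivalent groups in $\mu$ and $\nu$. So the hypothesis of that lemma also holds with the sides exchanged, and each student has equivalent groups. Thus no agent strictly prefers $\nu$.
\end{proof}

\begin{lemma}
\label{lem:coalition}
Let $C$ be a set of agents that contains a student. Let $\nu$ be the output of $M_P$ or of $M_Q$ when the agents outside $C$ report truthfully. Then, under the true preferences, some member of $C$ has a worst seat in $\nu$ that is no better than its worst seat in $\mu_P$.
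\end{lemma}

\begin{proof}
Assume the contrary. Let $X$ be the output of Algorithm~\ref{alg:da} under truthful reports. By Lemma~\ref{lem:convert}, $\nu$ is the matching of an outcome $Y$ for the truthful reports that is stable outside $C$. Every $a$ in $C$ prefers $y_a$ to $x_a$. So, in the notation of Lemma~\ref{lem:blocking}, all students of $C$ belong to $P'$ and no college of $C$ belongs to $Q'$. Since $P'$ is nonempty, that lemma provides a blocking contract with no endpoint in $C$, a contradiction.
\end{proof}

An agent \emph{truncates at tier $t$} by moving all of its ordinary edges in tiers worse than $t$ to tier $D$, which declares them unacceptable.

\begin{lemma}
\label{lem:truncate}
Let $t$ be the tier of the worst seat of agent $a$ in a stable outcome $X$ for the truthful reports, and suppose that $t<r_a(\varnothing)$. If $a$ truncates at tier $t$, then both mechanisms give it a worst seat in tier $t$ or better.
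\end{lemma}

\begin{proof}
The moved edges are not in $X$, and their contracts remain worse for $a$ than $x_a$. So $X$ is still stable. It uses no vacancy edge of $a$, and hence no stable outcome for the new reports does, by Lemma~\ref{lem:optimal}. By individual rationality, no such outcome uses a moved edge.
\end{proof}

\begin{theorem}
\label{thm:many}
The mechanisms $M_P$ and $M_Q$ run in polynomial time and have the following properties.
\begin{enumerate}
\item Both are weakly stable. Both are Pareto-stable if all agents on one side are cautious.
\item Under $M_P$, no coalition that contains a student can strictly improve the worst seat of each of its members by misreporting. The same holds under $M_Q$ for coalitions that contain a college.
\item Under either mechanism, if all other agents are truthful, then the best worst seat that a student can obtain is in the same tier as his worst seat in $\mu_P$. The same holds for a college with $\mu_Q$ in place of $\mu_P$. It is obtained by the truth or by a truncation.
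\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:da} and~\ref{lem:pareto}. The second claim, and the upper bound in the third, follow from Lemma~\ref{lem:coalition} and its symmetric version. If the tier in the third claim is that of a vacancy, then the truth attains it by individual rationality. Otherwise Lemma~\ref{lem:truncate} applies.
\end{proof}

\section{Stable Marriage with Indifferences}
\label{sec:smiw}

The SMIW model is the case in which all capacities are $1$ and each pair is joined by at most one edge. We now call the members of $P$ men and the members of $Q$ women. The worst seat of an agent is simply its assignment. By Theorem~\ref{thm:many}, $M_P$ is Pareto-stable and \emph{group strategyproof} for the men: no coalition of men can make all of its members strictly better off. A woman can gain under $M_P$ exactly when she strictly prefers $\mu_Q$ to $\mu_P$. In particular, by Lemma~\ref{lem:optimal}, an unmatched woman cannot gain.

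A randomized mechanism is weakly stable or Pareto-stable if every matching that it can output is. A \emph{utility function} of an agent is a real function on its possible assignments that represents its weak order and gives the value $0$ to being unmatched. Let $\alpha$ and $\beta$ belong to $[0,1]$. A mechanism is \emph{$(\alpha,\beta)$-strategyproof} if the following holds for all reports of the other agents and all utility functions: the expected utility of a truthful man is at least $\alpha$ times his expected utility under any other report, and the same is true of each woman with $\beta$ in place of $\alpha$.

The next lemma uses the standard market with two stable matchings.

\begin{lemma}
\label{lem:two}
If a weakly stable mechanism is $(\alpha,\beta)$-strategyproof, then $\alpha+\beta\le1$.
\end{lemma}

\begin{proof}
Take men $p_1,p_2$ and women $q_1,q_2$, all of whom strictly prefer any partner to none. Man $p_i$ prefers $q_i$ to $q_{3-i}$, and woman $q_i$ prefers $p_{3-i}$ to $p_i$. The weakly stable matchings are the two perfect matchings. Let $x$ be the probability that the men get their first choices.

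If $p_1$ declares $q_2$ unacceptable, then every weakly stable matching assigns him to $q_1$. Indeed, if he is unmatched, then $q_1$ must be matched to $p_2$, and $(p_2,q_2)$ blocks. By symmetry, $q_1$ can secure $p_2$. Give utility $1$ to a first choice and $\delta$ to a second choice, where $0<\delta<1$. Then $x+(1-x)\delta\ge\alpha$ and $(1-x)+x\delta\ge\beta$. So $\alpha+\beta\le1+\delta$ for every such $\delta$.
\end{proof}

\begin{theorem}
\label{thm:smiw}
There is a Pareto-stable $(\alpha,\beta)$-strategyproof mechanism for SMIW if and only if $\alpha+\beta\le1$. In that case, there is one that runs in polynomial time.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:two}. For sufficiency, run $M_P$ with probability $\alpha$ and $M_Q$ otherwise. This mechanism is Pareto-stable by Theorem~\ref{thm:many}. Let $u$ be the utility of a man in $\mu_P$. His utility in $\mu_Q$ is nonnegative, so the truth earns him at least $\alpha u$. By Theorem~\ref{thm:many}(3), any report earns him at most $u$ under each of the two mechanisms. The same argument applies to a woman, with $1-\alpha\ge\beta$ in place of $\alpha$.
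\end{proof}

\section{College Admissions with Indifferences}
\label{sec:caw}

The CAW model is the case in which each student has capacity $1$ and each pair is joined by at most one edge. We use the mechanism $M_P$. We say that a college \emph{can gain} if, when all other agents are truthful, some report gives it a group that is not dominated by its group under the truth. A college that cannot gain has no profitable misreport under any responsive preference.

\subsection{Large Markets}
\label{sec:large}

We compare markets that arise from one another by deleting agents or ordinary edges. The parameters $n$ and $D$, the indices, the order on the edges, and the tiers of the remaining edges are all kept. The \emph{contract of a student in a market} is the one assigned to him by Algorithm~\ref{alg:da}.

Lemma~\ref{lem:monotone} states familiar comparative statics of the DA algorithm~\cite{GS85a} in our setting. Lemmas~\ref{lem:available} and~\ref{lem:gain} show that a college can gain only if removing some of its neighbors makes another neighbor unavailable. The proof of Theorem~\ref{thm:caw} then bounds how often this happens.

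\begin{lemma}
\label{lem:monotone}
Let a CAW market $G'$ be obtained from $G$ by adding a college or by deleting a set $T$ of students. Then every student of $G'$ weakly prefers his contract in $G'$ to his contract in $G$. In the case of deletion, at most $|T|$ colleges have fewer students in $G'$ than in $G$.
\end{lemma}

\begin{proof}
We claim that a contract of $G$ that is rejected in $G'$ is also rejected in $G$. Otherwise, consider the first counterexample $z$ in the execution on $G'$. Its college $q$ rejects it in favor of $c_q$ better contracts. Each of these $c_q+1$ contracts is a vacancy contract of $q$, or was proposed after all better contracts of its student had been rejected. In the latter case, the choice of $z$ implies that all better contracts of that student in $G$ are rejected in $G$, so the contract is proposed in $G$ as well. A college ends with the best $c_q$ contracts that it ever holds. So $z$ is rejected in $G$, which proves the claim.

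By the claim, the contract of a student in $G$ is not rejected in $G'$, and the first assertion follows. In particular, after a deletion, every remaining student who had a college still has one. So the total enrollment falls by at most $|T|$. The claim also shows that each college keeps every vacancy contract that it had, so no enrollment rises. The second assertion follows.
\end{proof}

Fix a college $q$ of a market $G$, and let $S$ be the set of its neighbors. For a set $T$ of students, let $G_q(T)$ be obtained from $G$ by deleting $q$ and $T$. Let $s$ be a student outside $T$, and let $e_s$ be his edge to $q$, which may be a deleted edge. We say that $s$ is \emph{available in $G_q(T)$} if he prefers $(e_s,B_q+\Delta)$ to his contract in $G_q(T)$. By Lemma~\ref{lem:monotone}, enlarging $T$ cannot make an unavailable student available.

\begin{lemma}
\label{lem:available}
The following claims hold.
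\begin{enumerate}
\item Under any report of $q$, every student assigned to $q$ is available in $G_q(\emptyset)$.
\item Let $T$ be the set of students assigned to $q$ under the truth. If a student $s$ in $S\setminus T$ is available in $G_q(T)$, then $e_s$ is not in a better tier for $q$ than the worst seat of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the outcome for $G_q(\emptyset)$ has no wage in $[B_q+\Delta,B_q+D\Delta]$. Choose an unused integer $g$ with $B_q<g<B_q+\Delta$, and pack $\{g,\dots,B_q+(D+1)\Delta-1\}$ away from $g$. Since $q$ is absent, the result is stable by Lemma~\ref{lem:pack}. All packed wages exceed $B_q+D\Delta$. So a wage in the stated interval would have strictly increased, contrary to Lemma~\ref{lem:optimal}.

A student $s$ assigned to $q$ receives a wage of at most $B_q+D\Delta$. By Lemma~\ref{lem:monotone}, he therefore prefers $(e_s,B_q+D\Delta)$ to his contract in $G_q(\emptyset)$. By the preceding paragraph, he also prefers $(e_s,B_q+\Delta)$ to it. This proves the first claim.

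For the second claim, removing $q$ and $T$ from the outcome for $G$ leaves a stable outcome of $G_q(T)$. By Lemma~\ref{lem:optimal}, the contract of $s$ in $G$ is no better than his contract in $G_q(T)$. So he prefers the contract $(e_s,B_q+\Delta)$ to it, and the claim follows from stability.
\end{proof}

\begin{lemma}
\label{lem:gain}
If $q$ can gain, then some student $s$ in $S$ with $r_q(e_s)<r_q(\varnothing)$ is available in $G_q(\emptyset)$ but not in $G_q(S\setminus\{s\})$.
\end{lemma}

\begin{proof}
Assume that there is no such student. Let $T$ be the set of students of $q$ under the truth, and let $t\le r_q(\varnothing)$ be the tier of its worst seat. Suppose that some report gives $q$ a seat whose true tier is better than $t$. This seat is an ordinary edge $e_s$. By Lemma~\ref{lem:available}(1), $s$ is available in $G_q(\emptyset)$, and hence in $G_q(S\setminus\{s\})$. If $s$ were outside $T$, then he would be available in $G_q(T)$, contrary to Lemma~\ref{lem:available}(2). So $q$ also has this seat under the truth. It follows that the truthful group dominates the other group.
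\end{proof}

\begin{theorem}
\label{thm:caw}
For CAW with arbitrary responsive preferences, $M_P$ is Pareto-stable and group strategyproof for the students. Moreover, fix any CAW market with $N$ students, and retain each ordinary edge independently with probability at most $k/N$, where $k<N$. Then the expected number of colleges that can gain in the resulting market is at most
\[
k\left(1-\frac kN\right)^{-N}.
\]
This is at most $k4^k$ when $k\le N/2$, and is $(1+o(1))ke^k$ when $k=o(\sqrt N)$.
\end{theorem}

\begin{proof}
Students of unit capacity are cautious, so the first assertion follows from Theorem~\ref{thm:many}.

Let $G$ be the random market, let $\varepsilon=k/N$, and let $\varepsilon_{qs}\le\varepsilon$ be the probability that the edge between $q$ and $s$ is retained. Let $T$ be a random set, independent of $G$, that contains each student independently with probability $\varepsilon$. Below, $s$ ranges over the neighbors of $q$ in the original market whom $q$ strictly prefers to a vacancy. Let $F_{qs}$ be the event that $s$ is available in $G_q(\emptyset)$ but not in $G_q(T\setminus\{s\})$.

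Let $S$ be the set of neighbors of $q$ in $G$. The event $s\in S$, the set $S\setminus\{s\}$, and the market $G_q(\emptyset)$ are independent. Also, $S\setminus\{s\}$ can be coupled to lie inside a copy of $T\setminus\{s\}$. Lemma~\ref{lem:gain} and the monotonicity of availability therefore give
\begin{equation}
\label{eq:gain}
\Pr[q\text{ can gain}]\le\sum_s\varepsilon_{qs}\Pr[F_{qs}].
\end{equation}

Let $A_{qs}$ be the event that $S=\{s\}$, that $s$ is not in $T$, and that $F_{qs}$ holds. These three conditions are independent, so
\begin{equation}
\label{eq:alone}
\Pr[A_{qs}]\ge\varepsilon_{qs}(1-\varepsilon)^{N}\Pr[F_{qs}].
\end{equation}
Suppose that $A_{qs}$ holds. Then $q$ is assigned $s$ in $G$, since otherwise it has no student and Lemma~\ref{lem:available}(2) is violated. After $T$ is deleted from $G$, it has no student, by Lemma~\ref{lem:available}(1) applied to the smaller market. By Lemma~\ref{lem:monotone}, the enrollment falls for at most $|T|$ colleges. For fixed $q$ the events $A_{qs}$ are disjoint, so
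\[
\sum_q\sum_s\Pr[A_{qs}]\le\mathbb E|T|=k.
\]
Combining this with~\eqref{eq:gain} and~\eqref{eq:alone} proves the bound.
\end{proof}

\subsection{Lower Bounds}
\label{sec:lower}

We first show that the guarantee for the worst seat in Theorem~\ref{thm:many} does not extend to any other seat. The example is a variant of Roth's~\cite{Rot85}. A college $q$ of capacity $c\ge2$ ranks students $a_1,\dots,a_{c-1}$ first, students $b_1,\dots,b_{c-1}$ next, and a student $d$ last. For each $i$, a college $q_i$ of capacity $1$ prefers $b_i$ to $a_i$. Student $a_i$ prefers $q_i$ to $q$, and $b_i$ prefers $q$ to $q_i$. There are no other edges, and everyone strictly prefers every edge to a vacancy.

In a weakly stable matching, $q$ does not have both $a_i$ and $b_i$, since then $(a_i,q_i)$ would block. So one seat of $q$ is vacant or holds $d$. This forces every $b_i$ to attend $q$, and hence no $a_i$ does. If $q$ declares every $b_i$ unacceptable, then $b_i$ must attend $q_i$, and $q$ gets every $a_i$ together with $d$. Thus under any weakly stable mechanism, $q$ can improve every seat but the worst. Its additive utility can increase by an arbitrary factor, so Theorem~\ref{thm:smiw} has no analogue for colleges with $\beta>0$.

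We next consider the bound of Theorem~\ref{thm:caw}. Take $N$ students and $N$ colleges of unit capacity, split into equal halves $P_1,P_2$ and $Q_1,Q_2$. The students of $P_i$ have the tiers $Q_i$, $Q_{3-i}$, $\varnothing$, and the colleges of $Q_i$ have the tiers $P_{3-i}$, $P_i$, $\varnothing$. Retain each edge with probability $k/N$. For fixed $k>0$, the expected number of components that are $4$-cycles with one agent in each of the four sets is
\[
(N/2)^4(k/N)^4(1-k/N)^{4(N-2)}=k^4e^{-4k}/16+o(1).
\]
Each is a copy of the market in Lemma~\ref{lem:two}. There, a weakly stable mechanism that is strategyproof for the students must give them their first choices, and both colleges can gain by truncating. So no such mechanism achieves an expectation of $o(1)$.

Finally, with $N$ colleges, Theorem~\ref{thm:caw} shows that the expected fraction that can gain tends to zero for $k\le(1-\delta)\ln N$, where $\delta>0$ is fixed. For $M_P$, this range is tight up to a factor of $2$. In the market above with $k\ge(2+\delta)\ln N$, each $P_i$ has a perfect matching to each $Q_j$ with high probability~\cite{ER64}. We claim that $M_P$ then gives all students their first tier whenever each student is truthful or truncates at the first tier. By induction on the number of truthful students, each truthful student could obtain his first tier by truncating, so he obtains it by strategyproofness. Thus all ordinary edges in the output are in the first tier of their students, and Pareto-optimality forces a perfect matching. This proves the claim. Symmetrically, $\mu_Q$ gives all colleges their first tier. By Theorem~\ref{thm:many}(3), every college can gain under $M_P$.

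\subsection{Further Discussion}

We have not determined the best dependence on $k$ in Theorem~\ref{thm:caw}. We have also not optimized the running time: on a complete bipartite graph with $D=O(n)$, our bound is $O(n^5)$ proposals, whereas the one-sided mechanism of~\cite{DLP17a} runs in $O(n^4)$ time.

Our results assume responsive preferences, and so they do not cover the nonresponsive gross substitutes valuations for which Kawase and Sato~\cite{KS26} prove one-sided guarantees. It would be interesting to extend the bound of Theorem~\ref{thm:caw} to that domain.

\appendix

\section{Discussion of Mixing One-Sided Mechanisms}
\label{app:weights}

Choosing the proposing side at random is a familiar device for strict preferences; for instance, Filos-Ratsikas and Kalantzis~\cite{FK26} study its welfare. One might hope to obtain Theorem~\ref{thm:smiw} by mixing any Pareto-stable mechanism that is strategyproof for the men with its mirror image. The following example shows that this fails for the mechanism of~\cite{DLP17a} with the weights suggested there. The weight of a pair is the number of options that the woman ranks weakly below the man, less the number that she ranks weakly below being unmatched. The mechanism maintains a maximum-weight matching on the pairs proposed so far, and resolves ties in favor of proposers with larger indices.

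There are three men and three women. Man $p_1$ is indifferent between $q_1$ and $q_2$, prefers both to being unmatched, and finds $q_3$ unacceptable. Agents $p_2$, $p_3$, and $q_3$ find everyone unacceptable. Woman $q_1$ ranks only $p_1$ above being unmatched, while $q_2$ ranks $p_1$, then $p_2$, then being unmatched. When the men propose, the pairs $(p_1,q_1)$ and $(p_1,q_2)$ have weights $1$ and $2$, so $q_1$ is unmatched. When the women propose, the two pairs have equal weight, the tie goes to $q_2$, and $q_1$ is again unmatched.

Now let $q_1$ report the order $p_1$, $p_2$, $p_3$, with all three above being unmatched. When the men propose, the pair $(p_1,q_1)$ has weight $3$, and she gets $p_1$. So under any mixture in which the men propose with positive probability, the truth earns her utility $0$ and a misreport earns her positive expected utility. No such mixture is $(\alpha,\beta)$-strategyproof with $\beta>0$.

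\end{document}
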